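\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\nb}{\nabla}
\newcommand{\pr}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dt}{\overline{D}_t}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\suppt}{\operatorname{supp}_t}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{A short proof of Onsager's conjecture for the SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

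\begin{document}
\maketitle

\begin{abstract}
For every $\alpha<1/2$, the SQG equation has weak solutions with $|\nb|^{-1/2}\theta\in C^\alpha$ whose Hamiltonian is not constant. We give a short, self-contained proof of this theorem of Isett--Looi and Dai--Giri--Radu, together with nonuniqueness for smooth data and the h-principle. One average over a fast time variable replaces the Newton iteration, and every correction is given by an explicit formula.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the surface quasi-geostrophic (SQG) equation on $\T^2=\R^2/(2\pi\Z)^2$,
\begin{equation}\label{eq:sqg}
\pr_t\theta+\nb\cdot(\theta u)=0,\qquad u=T\theta:=|\nb|^{-1}\nb^\perp\theta ,
\end{equation}
where $|\nb|=(-\Delta)^{1/2}$ and $\theta$ has mean zero. The scalar models the temperature on the boundary of a rotating stratified fluid \cite{HPGS}. Its gradient is stretched by the flow much as vorticity is in the 3D Euler equations \cite{CMT}.

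Smooth solutions preserve the \emph{Hamiltonian} $\frac12\int_{\T^2}(|\nb|^{-1/2}\theta)^2dx$. The \emph{Onsager conjecture} for this conservation law, formulated in \cite{BSV} and now a theorem, has two parts:
\begin{enumerate}
\item[i)] Continuous weak solutions conserve the Hamiltonian.
\item[ii)] For each $\alpha<1/2$, conservation fails for some weak solution with $|\nb|^{-1/2}\theta\in C_tC^\alpha$.
\end{enumerate}
Our purpose is to give a simple proof of (ii). We first make three comments on the problem.
\begin{enumerate}
\item Its model is Onsager's conjecture \cite{Onsager} for the Euler equations. The flexible half of that conjecture was proven in three dimensions by Isett \cite{Isett18} and in two by Giri and Radu \cite{GR}. Both use the convex integration method of Nash \cite{Nash} and De Lellis--Sz\'ekelyhidi \cite{DLS}.
\item Part (i) was proven by Isett and Vicol \cite{IV}, who need only $\theta\in L^3_{t,x}$.
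\item The quadratic map $\theta\mapsto T\theta\cdot\nb\theta$ has a unique continuous extension from smooth functions to $\dot H^{-1/2}$, with values in distributions. As in \cite{BSV,IM24,IL,DGR}, a \emph{weak solution} is a $\theta\in L^2_{t,\mathrm{loc}}\dot H^{-1/2}$ that solves \eqref{eq:sqg} in distributions with the nonlinearity so understood. The extension is written out in \eqref{eq:Q}--\eqref{eq:divform} below.
\end{enumerate}

We prove the three main theorems of Isett and Looi \cite{IL}. In each of them $0<\alpha<1/2$ is arbitrary, and $C^\alpha$ means $C^\alpha(\R\times\T^2)$. The solutions we construct also have $|\nb|^{-1/2}\theta\in C_tC^\alpha_x$.

\begin{thm}\label{thm:main}
There is a weak solution of SQG with $|\nb|^{-1/2}\theta\in C^\alpha$ whose Hamiltonian is not constant in time.
\end{thm}

\begin{thm}[Initial value problem]\label{thm:ivp}
Let $c>0$ and let $\theta_0\in C^\infty(\T^2)$ have mean zero. For some $t_0>0$ there is a weak solution with $|\nb|^{-1/2}\theta\in C^\alpha$ that equals the classical solution with data $\theta_0$ for $|t|\le t_0$ and vanishes for $|t|\ge t_0+c$.
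\end{thm}

\begin{thm}[h-Principle]\label{thm:h}
Let $f\in C_c^\infty((0,t_0)\times\T^2)$ have mean zero at each time. There are weak solutions $\theta_n$, compactly supported in $(0,t_0)\times \T^2$ and with $|\nb|^{-1/2}\theta_n\in C^\alpha$, such that $|\nb|^{-1/2}\theta_n\rightharpoonup|\nb|^{-1/2}f$ weak-$*$ in $L^\infty_{t,x}$.
\end{thm}

All three follow from one approximation statement, Theorem~\ref{thm:approx}. Apart from elementary Fourier analysis, the only result we quote is the local existence of classical solutions, which enters only in Theorem~\ref{thm:ivp}.

The range $\alpha<3/10$ was reached by Buckmaster, Shkoller and Vicol \cite{BSV}, and by a different route in \cite{IM21}. The full range was first obtained for the forced equation \cite{BHP,DP}. Theorem~\ref{thm:main} was then proven independently by Isett--Looi \cite{IL} and Dai--Giri--Radu \cite{DGR}, and Zhao \cite{Zhao} extended it to other odd multipliers. These three proofs, which are the only ones we know of, all run the Newton--Nash iteration of \cite{GR}. For recent progress on the $L^p$ scale see \cite{BJN}.

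The simplification comes from the following ideas.
\begin{enumerate}
\item \emph{Average before choosing the amplitudes.} Waves in different directions are kept from interfering by switching them on at different times. They then cancel the error only in a time average, and a corrector must absorb the rest. In \cite{GR,IL,DGR} the corrector solves the linearized equation on each of many time intervals. Gluing these solutions creates a new error, so the whole procedure has to be repeated. We instead restart the phases in every period of a fast time $s=\mu t$. The stress of the waves is then exactly periodic in $s$, and a pointwise $3\times3$ linear system gives amplitudes for which its average is correct. The amplitudes are chosen once, and nothing is glued.
\item \emph{Solve no evolution equation.} The phases and the corrector are the finite sums \eqref{eq:phase} and \eqref{eq:S}, and their equations are checked by telescoping. We need no flow maps and no Gr\"onwall estimates.
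\item \emph{Write the nonlinearity as a Reynolds stress.} We use the formula
\[
u\cdot\nb\theta=-\nb^\perp\cdot\operatorname{div}\int_0^\infty e^{-z|\nb|}u\otimes e^{-z|\nb|}u\,dz .
\]
It turns each bilinear estimate into a linear one, and takes the place of paraproducts, equations for anti-divergences, and the bilinear microlocal lemma.
\item \emph{Work at unit scale in one Banach algebra.} Our estimates lose no logarithms and are uniform in the size of the torus. The iteration therefore repeats a single step and rescales. Frequencies grow by a fixed ratio, whereas the Newton step of \cite{IL} relies on double exponential growth.
\end{enumerate}

Much is taken from earlier work. Separating directions in time with the help of a temporal corrector is due to Cheskidov and Luo \cite{CL22,CL23}. That the corrector should account for the whole linearized operator is the insight of \cite{GR}, and the first term of \eqref{eq:S} corresponds to the leading term found there. Expansions such as \eqref{eq:S} are classical in averaging theory and resemble the iterated anti-divergence of \cite{BMNV}. Time averages also reproduce the stress in \cite{BCK,BJN}. Transported phases and the microlocal lemma come from \cite{Isett17,IV}, as does the cancellation in the self-interaction of a wave. The double divergence structure of SQG goes back to \cite{BSV,IM21,IM24}. The operator $\nb^\perp\cdot\operatorname{div}$ and a factorization of the symbol related to ours appear in \cite{DGR}, and $e^{-z|\nb|}u$ is the interior velocity of the physical model \cite{HPGS}.

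Finally, we rely throughout on an observation from \cite{BHP} that is also used in \cite{IL,DGR}: below the threshold the SQG velocity is unbounded, so an ordinary time derivative costs no more than an advective one. This fails for 2D Euler, and our argument does not apply to that equation.

\subsection{Notation}

We write $p^\perp=(-p_2,p_1)$, $\nb^\perp=(-\pr_2,\pr_1)$ and $p\odot q=\frac12(p\otimes q+q\otimes p)$. Functions of $x\in\R^2$ are $2\pi\ell$-periodic in both variables, for a positive integer $\ell$. Values $\ell>1$ arise from rescaling. The time support of $F$ is $\suppt F$.

Fourier multipliers act in $x$. We call a multiplier \emph{homogeneous} if its symbol is homogeneous and smooth away from the origin, and we let it annihilate constants. The multiplier with symbol $\sigma(\eta/\la)$ is $\Op_\la(\sigma)$. The Poisson semigroup $P_z=e^{-z|\nb|}$ is convolution on $\R^2$ with a probability density.

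For a symmetric matrix field $R$ put $\DD R=-\nb^\perp\cdot\operatorname{div}R$. The symbol of $\DD$ is $R\mapsto\eta^\perp\cdot R\eta$. The multiplier $\RR$ with symbol $2|\eta|^{-4}\eta^\perp\odot\eta$ takes values in symmetric matrices, and $\DD\RR f=f$ if $f$ has mean zero.

Define the symmetric, complex bilinear form
\begin{equation}\label{eq:Q}
Q(f,g)=\int_0^\infty P_zTf\odot P_zTg\,dz .
\end{equation}
Proposition~\ref{prop:div} in the Appendix shows that for smooth $f,g$
\begin{equation}\label{eq:divform}
Tf\cdot\nb g+Tg\cdot\nb f=2\DD Q(f,g),\qquad
\|Q(f,g)\|_{L^1}\le\tfrac12\|f\|_{\dot H^{-1/2}}\|g\|_{\dot H^{-1/2}} .
\end{equation}
Thus weak solutions are the distributional solutions of $\pr_t\theta+\DD Q(\theta,\theta)=0$.

\section{The main lemma}

Fix an integer $K\ge3$, which will determine the regularity. Let $\mu$ be a large integer, and set
\[
N=\mu^K,\qquad L=4K .
\]
The norm $\|F\|_{C^L}$ is the sum of the sup norms of the derivatives of $F$ in $(t,x)$ of order at most $L$.

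\begin{defn}
An \textbf{SQG-Reynolds flow} is a real scalar $\theta$ of mean zero and a real symmetric matrix field $R$, both smooth, periodic in $x$ and compactly supported in $t\in\R$, such that
\[
\pr_t\theta+T\theta\cdot\nb\theta=\DD R .
\]
The flow is \textbf{normalized} if $\|\theta\|_{C^L}+\|T\theta\|_{C^L}\le1$ and $\|R\|_{C^L}\le N^{-1}$.
\end{defn}

The output of the construction is measured after the magnification
\[
F^\sharp(t,x)=F\Big(\frac{t}{\mu N},\frac xN\Big).
\]

\begin{lem}[Main Lemma]\label{lem:main}
There are constants $C$ and $\mu_0$, depending only on $K$, with the following property. If $\mu\ge\mu_0$ and $(\theta,R)$ is a normalized flow of any period $2\pi\ell$, then there is an SQG-Reynolds flow $(\theta^*,R^*)=(\theta+W,R^*)$ of the same period such that
\begin{gather}
\|W^\sharp\|_{C^L}+\|(TW)^\sharp\|_{C^L}\le C,\qquad
\|(|\nb|^{-\beta}W)^\sharp\|_{C^L}\le CN^{-\beta}\quad(\beta=\tfrac12,1),\label{eq:mainW}\\
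\|(R^*)^\sharp\|_{C^L}\le C\mu N^{-2},\label{eq:mainR}\\
\suppt W\cup\suppt R^*\subseteq\suppt R+[-3,3].\label{eq:mainsupp}
\end{gather}
\end{lem}

\begin{rem}\label{rem:scale}
For $A,\la>0$ the rescaling
\[
\Sc_{A,\la}(\theta,R)(t,x)=\big(A\,\theta(A\la t,\la x),\ A^2\la^{-1}R(A\la t,\la x)\big)
\]
preserves the SQG-Reynolds equation and divides the period by $\la$. Also $\Sc_{A,\la}\Sc_{A',\la'}=\Sc_{AA',\la\la'}$. If $\mu\ge C+1$, then \eqref{eq:mainW} and \eqref{eq:mainR} show that
\[
\Sc_{1/\mu,1/N}(\theta^*,R^*)=\big(\mu^{-1}(\theta^*)^\sharp,\ N\mu^{-2}(R^*)^\sharp\big)
\]
is again normalized. So the lemma can be repeated with the same $\mu$. Each repetition multiplies the frequency by $N$, but the amplitude only by $N^{1/K}$.
\end{rem}

\subsection{Summary of the proof}

The correction is $W=w+\Theta$. The corrector $w$ is built in Section~\ref{sec:avg} and the waves $\Theta$ in Section~\ref{sec:ci}, where \eqref{eq:mainW} is proven. Section~\ref{sec:err} lists the terms of $R^*$ and proves \eqref{eq:mainR} and \eqref{eq:mainsupp}. In these sections $(\theta,R)$ is a normalized flow and $u=T\theta$. Implicit constants depend on $K$ and on cutoff functions fixed once and for all. They never depend on $\mu$, on $\ell$ or on the flow.

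\section{The averaging step}\label{sec:avg}

\subsection{Length scales and time scales}

The given flow varies on scale $1$. The waves will have wavelength $N^{-1}$ and will be switched on and off with period $\mu^{-1}$. We treat the fast time $s=\mu t$ as an independent variable. Thus we construct functions $F(t,s,x)$ that are $1$-periodic in $s$, and set $s=\mu t$ at the very end. Under that substitution the time derivative becomes
\[
d_t=\pr_t+\mu\pr_s .
\]
Write $\langle F\rangle=\int_0^1F\,ds$.

With $\pr$ denoting derivatives in $(t,s,x)$ and suprema taken over $\R\times[0,1]\times\R^2$, define
\[
\|F\|_m=\sum_{|\vec a|\le m}\ \sum_{|\vec b|\le L}N^{-|\vec b|}\sup|\pr^{\vec a+\vec b}F|,\qquad \|F\|=\|F\|_0,\qquad 0\le m\le L .
\]
In words, $m$ derivatives are free and $L$ more cost a factor $N$ each. \emph{From now on $F=O(A)$ means $\|F\|\ls A$.} This is the norm needed for the Main Lemma: if $\widetilde F(t,x)=F(t,\mu t,x)$, then $\widetilde F^\sharp(t,x)=F(t/(\mu N),t/N,x/N)$, so
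\begin{equation}\label{eq:restrict}
\|\widetilde F^\sharp\|_{C^L}\ls\|F\| .
\end{equation}

We use the following consequences of the product and chain rules. First,
\[
\|FG\|_m\ls\|F\|_m\|G\|_m,\qquad\|\pr F\|_m\ls\|F\|_{m+1}.
\]
Second, if $\|F\|_m\ls1$ and $\Phi$ is a fixed function, smooth near a fixed compact set containing the range of $F$, then $\|\Phi(F)\|_m\ls1$. Third, for real $\phi$,
\begin{equation}\label{eq:exp}
\|e^{i\phi}\|\ls\big(1+\min\{\|\phi\|,N^{-1}\|\pr\phi\|\}\big)^L ,
\end{equation}
since $N^{-|\vec b|}\pr^{\vec b}e^{i\phi}$ is $e^{i\phi}$ times a sum of products of at most $L$ factors $N^{-|\vec c|}\pr^{\vec c}\phi$ with $1\le|\vec c|\le L$.

The norms are invariant under translations in $x$, so convolution with an integrable kernel on $\R^2$ is bounded by the $L^1$ norm of the kernel. In particular $P_z$ is a contraction, and \eqref{eq:Q} gives the only bilinear operator estimate we need:
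\begin{equation}\label{eq:Qbd}
\|Q(f,g)\|_m\ls\|Tf\|_m\int_0^\infty\|P_zTg\|_m\,dz .
\end{equation}

Call a symbol \emph{annular} if it belongs to $C_c^\infty(\{|\eta|>1/4\})$.

\begin{lem}\label{lem:mult}
\emph{(a)} Let $\sigma$ be annular, and define $\kappa_z$ by $\int\kappa_z(h)e^{-ih\cdot\eta}dh=e^{-z|\eta|}\sigma(\eta)$. For all $z\ge0$, $n\ge 0$ and $\la>0$,
\[
\int|\kappa_z(h)|(1+|h|)^n\,dh\ls_{\sigma,n} e^{-z/4},\qquad
\|P_z\Op_\la(\sigma)F\|_m\ls_\sigma e^{-\la z/4}\|F\|_m .
\]
\emph{(b)} If $M$ is homogeneous of degree $d\in[1,2]$, then $\|MF\|_m\ls_M\|F\|_{m+3}$. If $d=2$, then also
\[
\int_0^\infty\|P_zMF\|_m\,dz\ls_M\|F\|_{m+3}.
\]
\end{lem}

\begin{proof}
(a) The functions $e^{-z|\eta|}\sigma(\eta)$ have a common compact support, and each of their $\eta$-derivatives is bounded by a constant times $e^{-z/4}$. This gives the first estimate. The second follows from
\begin{equation}\label{eq:conv}
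P_z\Op_\la(\sigma)F(x)=\int\kappa_{\la z}(h)F(x-h/\la)\,dh .
\end{equation}

(b) Choose an annular $\varphi$ with $\sum_{\la\in2^\Z}\varphi(\eta/\la)=1$ for $\eta\ne0$. Denoting the symbol of $M$ also by $M$, there are annular symbols $\sigma_{\vec a}$, independent of $\la$, with
\[
M\Op_\la(\varphi)=\la^d\Op_\la(M\varphi)=\la^{d-3}\sum_{|\vec a|=3}\Op_\la(\sigma_{\vec a})\nb^{\vec a}.
\]
By (a), $\|P_zM\Op_\la(\varphi)F\|_m\ls\la^d\min\{1,\la^{-3}\}e^{-\la z/4}\|F\|_{m+3}$. At $z=0$ this is summable over $\la\in2^\Z$. When $d=2$, so is its integral in $z$.
\end{proof}

\subsection{Regularizing the scalar and the stress}

Fix a real kernel $\omega(t,x)=\omega_1(t)\omega_2(x)$ of integral one, where $\omega_1\in C_c^\infty(-1,1)$ and $\hat\omega_2\in C_c^\infty(\{|\eta|<1/4\})$. Let $F_\ep$ be the convolution of $F$ with $N^3\omega(Nt,Nx)$. Then $u_\ep=T\theta_\ep$, and $\theta_\ep$ has spatial frequencies $|\eta|\le N/4$. We claim that
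\begin{equation}\label{eq:moll}
\|\theta_\ep\|_L+\|u_\ep\|_L+N\|R_\ep\|_L\ls1,\qquad u-u_\ep=O(N^{-1}),\qquad R-R_\ep=O(N^{-2}).
\end{equation}
Indeed, placing $\pr^{\vec a}$ on $F$ and $\pr^{\vec b}$ on the kernel gives $\|F_\ep\|_L\ls\|F\|_{C^L}$. Also $\|F-F_\ep\|\ls N^{-1}\|F\|_{C^L}$. Here the term $\vec b=0$ is bounded by the mean value theorem, and every other term already carries a factor $N^{-1}$.

\subsection{The phases}

Let $k_1=(1,0)$, $k_2=(0,1)$, $k_3=(1,1)$, and let $\Dt=\pr_t+u_\ep\cdot\nb$. For $0\le s\le1$ define
\begin{equation}\label{eq:phase}
\xi_j(t,s,x)=\sum_{n=0}^K\frac{(-s/\mu)^n}{n!}\,\Dt^{\,n}(k_j\cdot x).
\end{equation}
This is a Taylor polynomial for the transported phase that was linear at the start of the current period. For $n\ge1$ the coefficient $\Dt^{\,n}(k_j\cdot x)=\Dt^{\,n-1}(k_j\cdot u_\ep)$ is periodic in $x$, and its norm $\|\cdot\|_{L-n+1}$ is $\ls1$ by \eqref{eq:moll}. Hence $e^{iN\xi_j}$ is periodic in $x$, and
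\begin{equation}\label{eq:phasebd}
\|\xi_j-k_j\cdot x\|_{3K+1}\ls\mu^{-1},\qquad \|\pr\xi_j\|_1+\|d_t\xi_j\|_1\ls1,\qquad e^{iN\xi_j}=O(1),
\end{equation}
where the last bound uses \eqref{eq:exp}. We take $\mu_0$ so large that $|\nb\xi_j-k_j|\le1/8$. When $\mu\pr_s+\Dt$ is applied to \eqref{eq:phase} the sum telescopes, leaving
\begin{equation}\label{eq:transport}
d_t\xi_j+u_\ep\cdot\nb\xi_j=\frac{(-s/\mu)^K}{K!}\,\Dt^{\,K+1}(k_j\cdot x)=O(N^{-1}).
\end{equation}

Fix real functions $g_1,g_2,g_3\in C_c^\infty(0,1)$ with disjoint supports and $\int g_j^2\,ds=1$. The phase $\xi_j$ will always be accompanied by the factor $g_j(s)$. Such products vanish near $s=0$ and $s=1$, and we extend them periodically in $s$.

\subsection{The amplitudes}

Let $B(p)=|p|^{-3}\,p^\perp\otimes p^\perp$. We will see that waves with amplitudes $g_j(s)\gamma_j(t,x)$ and phases $N\xi_j$ produce the stress
\begin{equation}\label{eq:G}
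G=\frac1N\sum_{j=1}^3g_j^2\,\gamma_j^2\,B(\nb\xi_j).
\end{equation}
We choose the $\gamma_j$ so that $\langle G\rangle$ cancels $R_\ep$. Put $J=\suppt R$. By mollifying the indicator function of $J+[-2,2]$, we obtain a cutoff $\chi(t)$ that equals $1$ on $J+[-1,1]$, is supported in $J+[-3,3]$, and has $\|\chi\|_L\ls1$.

\begin{lem}\label{lem:amp}
If $\mu_0$ is large enough, there are real functions $\gamma_j(t,x)$ with $\suppt\gamma_j\subseteq J+[-3,3]$ and $\|\gamma_j\|_{3K}\ls1$, and a constant matrix $E$, such that
\begin{equation}\label{eq:Gavg}
\langle G\rangle=N^{-1}\chi^2E-R_\ep,\qquad\|G\|_{3K}\ls N^{-1}.
\end{equation}
\end{lem}

\begin{proof}
The matrices $B(k_1),B(k_2),B(k_3)$ form a basis of the symmetric matrices. Since $|NR_\ep|\ls1$, we can fix a constant $\rho$ such that, with $E=\rho\sum_jB(k_j)$, all coordinates of $E-NR_\ep$ in this basis are at least $2$. By \eqref{eq:phasebd} the averages $B_j(t,x)=\langle g_j^2B(\nb\xi_j)\rangle$ satisfy
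\[
\|B_j\|_{3K}\ls1,\qquad |B_j-B(k_j)|\ls\mu^{-1}.
\]
For large $\mu$ the $B_j$ are therefore also a basis at every point, and the solution of
\[
c_1B_1+c_2B_2+c_3B_3=E-NR_\ep
\]
has $c_j\ge1$. By Cramer's rule, $c_j^{1/2}$ is a fixed smooth function of $(B_1,B_2,B_3,NR_\ep)$, so $\|c_j^{1/2}\|_{3K}\ls1$. Set $\gamma_j=\chi c_j^{1/2}$. Then \eqref{eq:Gavg} follows from \eqref{eq:G} and $\chi^2R_\ep=R_\ep$.
\end{proof}

\subsection{The corrector}

The oscillating part $G^\circ=G-\langle G\rangle$ is absorbed by a correction of the form $w=\DD S$. Written in terms of $S$, the linearized SQG operator is $\mu\pr_s+\LL$, where
\[
\LL S=\pr_tS+2Q(\theta_\ep,\DD S).
\]
Since $T\DD$ is homogeneous of degree $2$, \eqref{eq:Qbd}, \eqref{eq:moll} and Lemma~\ref{lem:mult}(b) give
\begin{equation}\label{eq:Lbd}
\|\LL S\|_m\ls\|S\|_{m+3},\qquad m+3\le L .
\end{equation}
For $F$ periodic in $s$ with $\langle F\rangle=0$, let $IF(s)=\int_0^1rF(s+r)\,dr$. Then $\pr_sIF=F$, $\langle IF\rangle=0$ and $\|IF\|_m\le\|F\|_m$. Because $\theta_\ep$ does not depend on $s$, the operator $\LL$ commutes with $I$ and with $\langle\cdot\rangle$. Define
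\begin{equation}\label{eq:S}
S=\sum_{n=0}^{K-1}(-\mu^{-1}I)^{n+1}\LL^nG^\circ,\qquad w=\DD S,\qquad R_C=(-\mu^{-1}I)^K\LL^KG^\circ .
\end{equation}

\begin{prop}\label{prop:corr}
The fields $S$ and $R_C$ have time support in $J+[-3,3]$, and
\begin{gather}
d_tS+2Q(\theta_\ep,w)=N^{-1}\chi^2E-R_\ep-G+R_C,\qquad R_C=O(N^{-2}),\label{eq:correq}\\
\|w\|+\|Tw\|+\||\nb|^{-1/2}w\|+\||\nb|^{-1}w\|+\int_0^\infty\|P_zTw\|\,dz\ls N^{-1}.\label{eq:wbd}
\end{gather}
\end{prop}

\begin{proof}
Both $I$ and $\LL$ are local in $t$, which gives the supports. With $G_n=(-\mu^{-1}I)^n\LL^nG^\circ$ we have
\[
\mu\pr_sS=-\sum_{n=0}^{K-1}G_n,\qquad \LL S=\sum_{n=1}^KG_n .
\]
Hence $(\mu\pr_s+\LL)S=-G^\circ+R_C$, which by \eqref{eq:Gavg} is the equation in \eqref{eq:correq}. From \eqref{eq:Gavg} and \eqref{eq:Lbd},
\[
\|\LL^nG^\circ\|_{3K-3n}\ls N^{-1},\qquad 0\le n\le K .
\]
Thus $\|R_C\|\ls\mu^{-K}N^{-1}=N^{-2}$ and $\|S\|_3\ls N^{-1}$. Now \eqref{eq:wbd} follows from Lemma~\ref{lem:mult}(b), applied to $\DD$, $T\DD$, $|\nb|^{-1/2}\DD$ and $|\nb|^{-1}\DD$.
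\end{proof}

\section{Convex integration}\label{sec:ci}

Fix smooth real symbols $\sigma_j$ that equal $1$ for $|\eta-k_j|\le1/8$ and are supported in $|\eta-k_j|\le1/4$. The waves and the full correction are
\begin{equation}\label{eq:waves}
V_j=g_j\gamma_je^{iN\xi_j},\qquad\Theta_j=\Op_N(\sigma_j)V_j,\qquad
\Theta=\sum_{j=1}^3(\Theta_j+\overline\Theta_j),\qquad W=w+\Theta .
\end{equation}
Note that $V_j=O(1)$, that $\sigma_j(\nb\xi_j)=1$, and that waves with different $j$ have disjoint supports in $s$.

The action of a multiplier on a wave is described by the following version of the microlocal lemma of \cite{IV}.

\begin{lem}\label{lem:micro}
Let $\sigma$ be annular and let $\xi$ be one of the phases $\xi_j$. For $z\ge0$ and any smooth $a(t,s,x)$,
\[
\big\|P_z\Op_N(\sigma)[ae^{iN\xi}]-e^{-Nz|\nb\xi|}\sigma(\nb\xi)\,ae^{iN\xi}\big\|\ls_\sigma N^{-1}e^{-Nz/4}\|a\|_1 .
\]
\end{lem}

\begin{proof}
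We suppress $t$ and $s$. By \eqref{eq:conv} and the definition of $\kappa_{Nz}$, the difference equals
\[
e^{iN\xi(x)}\int\kappa_{Nz}(h)\,e^{-ih\cdot\nb\xi(x)}\Big[\big(a(x-h/N)-a(x)\big)e^{iZ}+a(x)\big(e^{iZ}-1\big)\Big]dh,
\]
where
\[
Z=N\big(\xi(x-h/N)-\xi(x)\big)+h\cdot\nb\xi(x)=\frac1N\int_0^1(1-r)\,(h\cdot\nb)^2\xi(x-rh/N)\,dr .
\]
By translation invariance and \eqref{eq:phasebd}, we have $Z=O(|h|^2/N)$ and $a(\cdot-h/N)-a=O(|h|\,\|a\|_1/N)$. By \eqref{eq:exp},
\[
\|e^{-ih\cdot\nb\xi}\|\ls(1+|h|)^L,\qquad\|e^{irZ}\|\ls(1+|h|)^{2L}\quad(0\le r\le1).
\]
Since $e^{iZ}-1=iZ\int_0^1e^{irZ}dr$, the norm of the integrand is $\ls N^{-1}\|a\|_1|\kappa_{Nz}(h)|(1+|h|)^{3L+2}$. Lemma~\ref{lem:mult}(a) completes the proof.
\end{proof}

\subsection{Estimating the corrections}

If $M$ is homogeneous of degree $d\in\R$, then $M\Theta_j=N^d\Op_N(M\sigma_j)V_j$. Lemmas~\ref{lem:mult}(a) and~\ref{lem:micro} therefore give
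\begin{align}
P_zM\Theta_j&=O(N^de^{-Nz/4}),\label{eq:size}\\
P_zM\Theta_j&=N^de^{-Nz|\nb\xi_j|}M(\nb\xi_j)V_j+O(N^{d-1}e^{-Nz/4}).\label{eq:expand}
\end{align}
Combining \eqref{eq:size} with \eqref{eq:wbd}, we find
\begin{gather}
W=O(1),\qquad TW=O(1),\qquad|\nb|^{-\beta}W=O(N^{-\beta})\quad(\beta=\tfrac12,1),\label{eq:Wbd}\\
\int_0^\infty\big(\|P_zTw\|+\|P_zT\Theta\|\big)\,dz\ls N^{-1}.\label{eq:Wint}
\end{gather}
By \eqref{eq:restrict}, the bounds \eqref{eq:Wbd} become \eqref{eq:mainW} when $s=\mu t$.

We also record the leading terms of three derived quantities:
\begin{equation}\label{eq:three}
T\Theta_j=i\frac{\nb^\perp\xi_j}{|\nb\xi_j|}V_j+O(N^{-1}),\qquad
\nb\Theta_j=iN\,\nb\xi_j\,V_j+O(1),\qquad
d_t\Theta_j=iN\,(d_t\xi_j)V_j+O(\mu).
\end{equation}
The first two are \eqref{eq:expand} at $z=0$. For the third, write
\[
d_t\Theta_j=iN\,\Op_N(\sigma_j)\big[(d_t\xi_j)V_j\big]+\Op_N(\sigma_j)\big[d_t(g_j\gamma_j)\,e^{iN\xi_j}\big].
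\]
The last term is $O(\mu)$ by Lemma~\ref{lem:mult}(a). To the first we apply Lemma~\ref{lem:micro} with $a=g_j\gamma_j\,d_t\xi_j$, which has $\|a\|_1\ls1$ by \eqref{eq:phasebd}.

\section{The error terms}\label{sec:err}

Let $\theta^*=\theta+w+\Theta$. By the equation for $\theta$ and \eqref{eq:divform},
\begin{align*}
d_t\theta^*+T\theta^*\cdot\nb\theta^*
&=\DD\big[R+d_tS+2Q(\theta_\ep,w)\big]+\DD\big[2Q(\theta-\theta_\ep,W)+Q(w,w+2\Theta)\big]\\
&\quad+\big[d_t\Theta+u_\ep\cdot\nb\Theta+T\Theta\cdot\nb\theta_\ep\big]+\DD Q(\Theta,\Theta).
\end{align*}
In the first bracket we substitute \eqref{eq:correq}. The term $N^{-1}\chi^2E$ is independent of $x$, so $\DD$ annihilates it. Since the $g_j$ have disjoint supports, the last term is
\[
\DD Q(\Theta,\Theta)=\sum_j\Big(2\DD Q(\Theta_j,\overline\Theta_j)+2\operatorname{Re}(T\Theta_j\cdot\nb\Theta_j)\Big).
\]
Consequently $d_t\theta^*+T\theta^*\cdot\nb\theta^*=\DD R^*$ with
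\begin{equation}\label{eq:Rstar}
R^*=R_C+R_M+R_Q+R_S+\RR H,
\end{equation}
where $R_C$ is given by \eqref{eq:S} and
\begin{align*}
R_M&=R-R_\ep+2Q(\theta-\theta_\ep,W),\\
R_Q&=Q(w,w+2\Theta),\\
R_S&=2\sum_jQ(\Theta_j,\overline\Theta_j)-G,\\
H&=d_t\Theta+u_\ep\cdot\nb\Theta+T\Theta\cdot\nb\theta_\ep+2\operatorname{Re}\sum_jT\Theta_j\cdot\nb\Theta_j .
\end{align*}
Here we used that $H$ has mean zero, which is checked in Section~\ref{sec:high}. Each term of \eqref{eq:Rstar} is a smooth real symmetric matrix field with time support in $J+[-3,3]$. The correction $W$ is real, has mean zero, and has time support in the same set. So setting $s=\mu t$ yields an SQG-Reynolds flow that satisfies \eqref{eq:mainsupp}. By \eqref{eq:restrict}, it remains to show that $R^*=O(\mu N^{-2})$. We already know that $R_C=O(N^{-2})$.

\subsection{The mollification and quadratic errors}

By \eqref{eq:moll} and \eqref{eq:wbd}, both $T(\theta-\theta_\ep)$ and $Tw$ are $O(N^{-1})$, while $R-R_\ep=O(N^{-2})$. Hence \eqref{eq:Qbd} and \eqref{eq:Wint} give
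\[
R_M=O(N^{-2}),\qquad R_Q=O(N^{-2}).
\]

\subsection{The stress error}

Let $X_z=ie^{-Nz|\nb\xi_j|}|\nb\xi_j|^{-1}\nb^\perp\xi_j\,V_j$. By \eqref{eq:size} and \eqref{eq:expand} with $M=T$,
\[
P_zT\Theta_j=O(e^{-Nz/4}),\qquad P_zT\Theta_j-X_z=O(N^{-1}e^{-Nz/4}).
\]
Therefore $P_zT\Theta_j\odot P_zT\overline\Theta_j=X_z\odot\overline X_z+O(N^{-1}e^{-Nz/2})$. Integrating in $z$,
\[
2Q(\Theta_j,\overline\Theta_j)
=2|V_j|^2\,\frac{\nb^\perp\xi_j\otimes\nb^\perp\xi_j}{|\nb\xi_j|^2}\int_0^\infty e^{-2Nz|\nb\xi_j|}dz+O(N^{-2})
=\frac1Ng_j^2\gamma_j^2B(\nb\xi_j)+O(N^{-2}).
\]
Summing over $j$ and comparing with \eqref{eq:G} gives $R_S=O(N^{-2})$.

\subsection{The high frequency errors}\label{sec:high}

We first show that $H=O(\mu)$. By \eqref{eq:three} and \eqref{eq:transport},
\[
d_t\Theta_j+u_\ep\cdot\nb\Theta_j=iN\,(d_t\xi_j+u_\ep\cdot\nb\xi_j)V_j+O(\mu)=O(\mu).
\]
Next, $T\Theta\cdot\nb\theta_\ep=O(1)$ by \eqref{eq:size} and \eqref{eq:moll}. Finally, the leading terms of $T\Theta_j$ and $\nb\Theta_j$ in \eqref{eq:three} have dot product zero, so $T\Theta_j\cdot\nb\Theta_j=O(1)$.

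The frequencies of $\Theta_j$ lie within $N/4$ of $Nk_j$, and those of $\theta_\ep$ and $u_\ep$ lie within $N/4$ of the origin. Hence every frequency of $H$ lies within $N/2$ of some $\pm Nk_j$ or $\pm2Nk_j$, and so in the annulus $N/2\le|\eta|\le4N$. In particular $H$ has mean zero. Moreover $\RR H=N^{-2}\Op_N(\sigma)H$, where $\sigma$ is a fixed annular symbol that agrees with the symbol of $\RR$ on $1/2\le|\eta|\le4$. Lemma~\ref{lem:mult}(a) gives
\[
\RR H=O(\mu N^{-2}).
\]
This proves \eqref{eq:mainR} and completes the proof of the Main Lemma. \qed

\section{From the Main Lemma to the main theorems}

\begin{thm}\label{thm:approx}
Let $0<\alpha<1/2$, and let $f\in C_c^\infty(\R\times\T^2)$ be real with mean zero at each time. Put $J=\suppt(\pr_tf+Tf\cdot\nb f)$. There is a constant $C_{f,\alpha}$ such that for every $\varepsilon>0$ there is a weak solution $\theta$ of SQG with $|\nb|^{-1/2}\theta\in C^\alpha\cap C_tC^\alpha_x$ and
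\[
\suppt(\theta-f)\subseteq J+[-\varepsilon,\varepsilon],\qquad
\||\nb|^{-1/2}(\theta-f)\|_{C^0}\le C_{f,\alpha},\qquad
\||\nb|^{-1}(\theta-f)\|_{C^0}\le\varepsilon .
\]
\end{thm}

\begin{proof}
Choose $K\ge3$ so large that
\[
\delta:=\frac K2-1-\alpha(K+1)>0 .
\]
Let $C,\mu_0$ be the constants of the Main Lemma, and let $\mu\ge\max\{\mu_0,C+1,4\}$. The scalar $f$ and the stress $R_0=\RR(\pr_tf+Tf\cdot\nb f)$ form an SQG-Reynolds flow with $\suppt R_0=J$. Set
\[
A=1+\|f\|_{C^L}+\|Tf\|_{C^L}+\|R_0\|_{C^L},\qquad A_q=AN^{1/2}\mu^q,\qquad\la_q=N^q .
\]

We construct flows $(\theta_q,R_q)=\Sc_{A_q,\la_q}(\tilde\theta_q,\tilde R_q)$ on $\T^2$, where $(\tilde\theta_q,\tilde R_q)$ is normalized and has period $2\pi\la_q$. To start, take $(\tilde\theta_0,\tilde R_0)=\Sc_{1/A_0,1}(f,R_0)$. It is normalized because $A_0\ge A\ge1$ and $A/A_0^2\le N^{-1}$. Given $(\tilde\theta_q,\tilde R_q)$, let $(\theta^*,R^*)=(\tilde\theta_q+W,R^*)$ be the output of the Main Lemma, and put
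\[
(\tilde\theta_{q+1},\tilde R_{q+1})=\Sc_{1/\mu,1/N}(\theta^*,R^*).
\]
This flow is normalized by Remark~\ref{rem:scale}, and $(\theta_{q+1},R_{q+1})=\Sc_{A_q,\la_q}(\theta^*,R^*)$.

The increment $W_q=\theta_{q+1}-\theta_q$ satisfies
\[
|\nb|^{-\beta}W_q(t,x)=A_q\la_q^{-\beta}\,(|\nb|^{-\beta}W)^\sharp(A_{q+1}\la_{q+1}t,\la_{q+1}x).
\]
By \eqref{eq:mainW}, for $\beta=\frac12,1$,
\begin{equation}\label{eq:incr}
\||\nb|^{-\beta}W_q\|_{C^0}\le CA_q\la_{q+1}^{-\beta},\qquad
\||\nb|^{-1/2}W_q\|_{C^1}\le CA_q\la_{q+1}^{-1/2}\,(A_{q+1}\la_{q+1}).
\end{equation}
Interpolation bounds $\||\nb|^{-1/2}W_q\|_{C^\alpha}$ by a constant independent of $q$ times
\[
\big(\mu N^{-1/2}(\mu N)^\alpha\big)^q=\mu^{-\delta q}.
\]
So the smooth functions $|\nb|^{-1/2}\theta_q$ converge in $C^\alpha$, and hence in $C_tC^\alpha_x$, to a limit $|\nb|^{-1/2}\theta$. In particular $\theta_q\to\theta$ in $C_t\dot H^{-1/2}$, and $Q(\theta_q,\theta_q)\to Q(\theta,\theta)$ in $C_tL^1$ by \eqref{eq:divform}. Since
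\[
\|R_q\|_{C^0}\le A_q^2\la_q^{-1}N^{-1}=A^2\mu^{(2-K)q}\to0,
\]
the limit $\theta$ is a weak solution.

We have $\mu N^{-1/2}\le\frac12$, so summing \eqref{eq:incr} gives
\[
\||\nb|^{-1/2}(\theta-f)\|_{C^0}\le2CA,\qquad\||\nb|^{-1}(\theta-f)\|_{C^0}\le2CAN^{-1/2}.
\]
By \eqref{eq:mainsupp}, the time supports of $W_q$ and $R_{q+1}$ lie within $3/(A_q\la_q)$ of $\suppt R_q$. Thus $\suppt(\theta-f)$ lies within $\sum_q3/(A_q\la_q)\le6N^{-1/2}$ of $J$. As $C$ and $A$ do not depend on $\mu$, the theorem follows with $C_{f,\alpha}=2CA$ once $\mu$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f=\psi(t)\cos x_1$, where $\psi\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. Since $\cos x_1$ is a steady solution, $J$ does not meet $(-1,1)$. Theorem~\ref{thm:approx} with $\varepsilon=1/2$ gives a solution that equals $\cos x_1$ for $|t|<1/2$ and vanishes for large $|t|$. Its Hamiltonian is positive in the first range and zero in the second.
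\end{proof}

\subsection{Nonuniqueness for the initial value problem}

We prove Theorem~\ref{thm:ivp}. By the classical local theory \cite{CMT}, smooth mean zero data $\theta_0$ give rise to a unique smooth solution $\theta^{\mathrm{cl}}$ on some interval $(-t_1,t_1)$, and it has mean zero. Fix $0<t_0<t_1$, and decrease $c$ if necessary so that $t_0+c<t_1$. Let $\psi(t)$ be a cutoff that equals $1$ for $|t|\le t_0+c/3$ and vanishes for $|t|\ge t_0+2c/3$. For $f=\psi\theta^{\mathrm{cl}}$ we have
\[
J\subseteq\{t_0+c/3\le|t|\le t_0+2c/3\}.
\]
Theorem~\ref{thm:approx} with $\varepsilon=c/4$ gives a solution that equals $f=\theta^{\mathrm{cl}}$ for $|t|\le t_0$ and equals $f=0$ for $|t|\ge t_0+c$. \qed

\subsection{The h-principle}

We prove Theorem~\ref{thm:h}. Apply Theorem~\ref{thm:approx} to $f$ with $\varepsilon=1/n$, and call the solution $\theta_n$. Since $J\subseteq\suppt f$, the time support of $\theta_n$ is a compact subset of $(0,t_0)$ for all large $n$, and we discard the other $n$. For $\phi\in C_c^\infty(\R\times\T^2)$,
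\[
\Big|\iint\phi\,|\nb|^{-1/2}(\theta_n-f)\,dx\,dt\Big|
=\Big|\iint|\nb|^{1/2}\phi\;|\nb|^{-1}(\theta_n-f)\,dx\,dt\Big|\le\frac1n\||\nb|^{1/2}\phi\|_{L^1}.
\]
The functions $|\nb|^{-1/2}(\theta_n-f)$ are bounded by $C_{f,\alpha}$, and such $\phi$ are dense in $L^1$. Hence these functions tend to zero weak-$*$. \qed

\appendix
\section{Appendix: the divergence form of the nonlinearity}

\begin{prop}\label{prop:div}
The identity and the estimate in \eqref{eq:divform} hold for all smooth, complex valued periodic functions $f,g$.
\end{prop}

\begin{proof}
Expanding in Fourier series, it suffices to check the identity for $f=e^{ip\cdot x}$ and $g=e^{iq\cdot x}$. If $p=0$ or $q=0$, both sides vanish. Otherwise $P_zTf=ie^{-z|p|}|p|^{-1}p^\perp f$, and likewise for $g$, so
\[
Q(f,g)=-\frac{p^\perp\odot q^\perp}{|p||q|(|p|+|q|)}\,fg .
\]
With $\eta=p+q$ we have
\[
2\eta^\perp\cdot(p^\perp\odot q^\perp)\eta=(\eta\cdot p)(q^\perp\cdot p)+(\eta\cdot q)(p^\perp\cdot q)=(p^\perp\cdot q)(|q|^2-|p|^2).
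\]
Therefore
\[
2\DD Q(f,g)=-(p^\perp\cdot q)\Big(\frac1{|p|}-\frac1{|q|}\Big)fg=Tf\cdot\nb g+Tg\cdot\nb f .
\]
The estimate follows from the Cauchy--Schwarz inequality in $(z,x)$, because Plancherel's theorem gives $\int_0^\infty\|P_zTf\|_{L^2}^2\,dz=\frac12\|f\|_{\dot H^{-1/2}}^2$.
\end{proof}

\end{document}
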